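\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}

\def\NE{{\rm NE}}
\def\NW{{\rm NW}}
\def\SE{{\rm SE}}
\def\SW{{\rm SW}}
\def\R{\mathbb R}
\def\cS{\mathcal S}
\def\cD{\mathcal D}
\def\cF{\mathcal F}

\begin{document}

\title{Coloring points greedily with respect to squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ackerman, Keszegh and Vizer proved that a finite planar point set can be
$2$-colored in polynomial time so that no axis-parallel square with $215$ or
more of the points is monochromatic. We give a short, self-contained proof,
with $187$ in place of $215$. It consists of one greedy pass down a quadtree,
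and needs neither Delaunay triangulations, nor self-coverability, nor the Four
Color Theorem. The same pass yields a $k$-coloring in which every square with
at least $192(k-1)-5$ points contains all $k$ colors.

keywords: geometric hypergraph, polychromatic coloring, quadtree
\end{abstract}

\section{Introduction}
\label{sec:intro}

We wish to color a finite set of points so that every square containing many
of them contains all the colors. A set is called \emph{polychromatic} under a
$k$-coloring if each of the $k$ colors occurs in it. A \emph{homothet} of a
region is its image under a translation and a scaling by a positive factor.
The underlying question is the following.

\begin{problem}\label{prob:general}
Let $\cF$ be a family of planar regions and let $k\ge2$. Is there a number
$m_k$ such that every finite $\cS\subset\R^2$ has a $k$-coloring under which
$F\cap\cS$ is polychromatic whenever $F\in\cF$ and $|F\cap\cS|\ge m_k$?
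Can one take $m_k=O(k)$?
\end{problem}

This question grew out of Pach's work on decomposing multiple coverings; see
the survey~\cite{survey}. For the translates of a convex polygon both answers
are positive~\cite{GV11}, and for the homothets of a triangle $m_k$ is at most
polynomial in $k$~\cite{KP12,selfcover}. On the other hand, not even $m_2$
exists for disks~\cite{PTT09} or for axis-parallel rectangles~\cite{CPST09}.

Ackerman, Keszegh and Vizer~\cite{AKV} showed that $m_2\le215$ for the
homothets of a parallelogram. They apply the Four Color Theorem to a
generalized Delaunay triangulation, merge the colors in pairs, and then recolor
selected vertices. Their analysis requires a detailed study of the trees that
squares induce in the triangulation, a topological argument about the recolored
vertices, and the self-coverability of squares~\cite{selfcover}. Keszegh and
P\'alv\"olgyi~\cite{KP19} adapted this method to all convex polygons, but they
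need three colors to avoid monochromatic homothets. We know of no other
published proof of the $2$-coloring theorem. Here we prove it from scratch, with
a slightly smaller constant.

\begin{theorem}[\cite{AKV}, with $215$ in place of $187$]\label{thm:main}
Let $Q$ be an open or closed parallelogram and let $\cS\subset\R^2$ be finite.
In polynomial time one can find a $2$-coloring of $\cS$ under which both colors
occur in every homothet of $Q$ that contains at least $187$ points of $\cS$.
\end{theorem}

For $k$ colors, the bound obtained in~\cite{AKV} is $m_k=O(k^{8.75})$, and the
existence of a linear bound is left open there. Our argument is the same for
every $k$, and it gives such a bound.

\begin{theorem}\label{thm:kcol}
Let $Q$ and $\cS$ be as above and let $k\ge2$. In polynomial time one can find
a $k$-coloring of $\cS$ under which all $k$ colors occur in every homothet of
$Q$ that contains at least $192(k-1)-5$ points of $\cS$.
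\end{theorem}

The idea is that a square splits into at most six pieces, each of which is cut
off from a quadtree cell by a quadrant. We go through the cells from the top
down and greedily place every color in every large piece of this kind. The
points that we color are spread so thinly that we never run out of uncolored
ones.

The ingredients have precedents. For a \emph{single} cell, our greedy rule is
the one used by Chekan and Ueckerdt~\cite[Section~3.2]{CU22} to build shallow
hitting sets for quadrants. They also observed that three consecutive chosen
points span a rectangle with many points, and this is the idea behind
Proposition~\ref{prop:sparse}. Leaving points uncolored until some range needs
them is the strategy of Asinowski et al.~\cite{A13} for bottomless rectangles.
Quadtrees are a familiar tool for simplifying fat rectangles in range
searching; see, e.g.,~\cite{CNS19}. What we add is that the greedy hitting set
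can be handed down from a cell to its subcells and extended at both ends, with
a loss that does not depend on the depth of the tree.

Section~\ref{sec:prelim} fixes the terminology, Section~\ref{sec:algorithm}
contains the whole proof, and Section~\ref{sec:discussion} has some closing
remarks.

\section{Preliminaries}
\label{sec:prelim}

Order $\cS$ horizontally by $x$-coordinate and vertically by $y$-coordinate,
breaking ties in an arbitrary but fixed way. The words \emph{left},
\emph{right}, \emph{below} and \emph{above} refer to these two linear orders,
so no general position assumption is needed. For $p\in\cS$, let $\NW(p)$ be the
set of points of $\cS$ that are strictly left of and above $p$. The sets
$\NE(p)$, $\SW(p)$ and $\SE(p)$ are defined likewise.

\begin{definition}[Boxes, corners and hierarchies]
A \emph{box} is a subset of $\cS$ that is the intersection of an interval of
the horizontal order with an interval of the vertical order.
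An \emph{$\SW$-corner} of a box $D$ is a set $X\cap Y$, where $X$ consists of
some number of leftmost points of $D$, and $Y$ of some number of lowest points
of $D$. Corners in the \emph{directions} $\SE$, $\NW$ and $\NE$ are defined
symmetrically. A \emph{hierarchy} is a family of nonempty boxes, called
\emph{cells}, any two of which are disjoint or nested.
\end{definition}

A box that contains $p$ and $q$ also contains $\SE(p)\cap\NW(q)$, and a corner
of a box is itself a box. By shortening $X$ one point at a time, we see that a
corner of $D$ contains corners of $D$ of all smaller sizes.

\section{A $k$-coloring algorithm}
\label{sec:algorithm}

We derive Theorems~\ref{thm:main} and~\ref{thm:kcol} from a statement about two
linear orders and a simple geometric lemma.

\begin{theorem}\label{thm:general}
Given a hierarchy on $\cS$ and an integer $k\ge2$, one can $k$-color $\cS$ in
polynomial time so that every corner $R$ of a cell with $|R|\ge32(k-1)$ is
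polychromatic.
\end{theorem}

\begin{lemma}\label{lem:six}
In polynomial time one can construct a hierarchy on $\cS$ such that, for every
open or closed axis-parallel square $Q'$, the set $Q'\cap\cS$ is a union of at
most six corners of cells.
\end{lemma}

Indeed, after an affine transformation $Q$ is an axis-parallel square. If a
homothet of $Q$ contains at least $6\bigl(32(k-1)-1\bigr)+1=192(k-1)-5$ points,
then one of the corners given by Lemma~\ref{lem:six} has at least $32(k-1)$
points, and is polychromatic under the coloring of Theorem~\ref{thm:general}.
This gives Theorem~\ref{thm:kcol}, and Theorem~\ref{thm:main} is the case
$k=2$.

\subsection{Proof of Theorem~\ref{thm:general}}

Set $t:=16(k-1)$. A \emph{label} is a pair consisting of a color and one of the
four directions. The algorithm gives each point at most one label, and never
changes it. A point with label $\lambda$ is a \emph{$\lambda$-point}, and a
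point that has no label yet is \emph{free}.

Initially all points are free. Visit the cells in non-increasing order of
cardinality. At a cell $D$, go through the $4k$ labels one by one. For a label
$\lambda$ of direction $\SW$, apply the following two rules, in any order,
until neither applies.
\begin{enumerate}[leftmargin=3em]
\item[(L)] The \emph{candidates} are the free points of $D$ that are left of
all $\lambda$-points of $D$. If there are at least $t$ candidates, take the $t$
lowest ones, and give the label $\lambda$ to the leftmost of these.
\item[(B)] The \emph{candidates} are the free points of $D$ that are below all
$\lambda$-points of $D$. If there are at least $t$ candidates, take the $t$
leftmost ones, and give the label $\lambda$ to the lowest of these.
\end{enumerate}
The $\lambda$-points of $D$ include those labeled during earlier visits; if
there are none, then all free points of $D$ are candidates. For labels of the
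other three directions use the mirror images of these rules. At the end, every
labeled point gets the color of its label, and the free points are colored
arbitrarily. There are fewer than $2|\cS|$ cells, every application of a rule
labels a new point, and we may assume $k\le|\cS|$. Hence the running time is
polynomial.

For a labeled point $p$, let $D_p$ be the cell during whose visit $p$ was
labeled, and let $T_p\ni p$ be the set of $t$ candidates taken in that step.
The order of the visits ensures that
\begin{equation}\label{eq:nested}
\text{if $p\in D$ is labeled before the visit to $D$ ends, then }
D\subseteq D_p .
\end{equation}

In the next three propositions we fix a label $\lambda$ of direction $\SW$;
their mirror images hold for the other directions. Note also that exchanging
the horizontal and vertical orders exchanges (L) with (B), and $\NW$ with
$\SE$.

\begin{proposition}\label{prop:chain}
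Suppose that $p$ gets the label $\lambda$ before $q$ does, and that $p\in D_q$.
Then $T_q\subseteq\NW(p)$ if $q$ is labeled by {\rm(L)}, and
$T_q\subseteq\SE(p)$ if $q$ is labeled by {\rm(B)}.
\end{proposition}

\begin{proof}
When $p$ was labeled, no free point of $D_p$ was in $\SW(p)$: under either
rule, such a point would have been a candidate, would have belonged to $T_p$,
and would have been preferred to $p$. The points of $T_q$ were free at that
time, and they lie in $D_q\subseteq D_p$ by~\eqref{eq:nested}. So none of them
is in $\SW(p)$. Finally, they are all left of $p$ in case (L), and all below
$p$ in case (B).
\end{proof}

By~\eqref{eq:nested} and Proposition~\ref{prop:chain}, at any time up to the
end of the visit to a cell, the $\lambda$-points of that cell form a
\emph{descending chain}: of any two of them, the left one is higher.

\begin{proposition}\label{prop:hit}
At the end of the visit to $D$, an $\SW$-corner $R$ of $D$ that contains no
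$\lambda$-point contains fewer than $t$ free points.
\end{proposition}

\begin{proof}
At this moment neither rule applies to $D$ and $\lambda$, since handling other
labels only shrinks the set of free points. Write $R=X\cap Y$ as in the
definition of a corner. If $X$ has no $\lambda$-point, then the free points of
$R$ are candidates for (L). If $Y$ has none, then they are candidates for (B).
In both cases there are fewer than $t$ of them.

Otherwise $D$ has $\lambda$-points both inside and outside $X$. Let $p\in X$
and $q\notin X$ be consecutive in the descending chain of $D$. As $p\notin Y$,
all points of $R$ are below $p$ and left of $q$. This situation is symmetric
under exchanging the two orders, so we may assume that $p$ was labeled after
$q$. Since $q\in D\subseteq D_p$ and $p\in\NW(q)$, the rule used was (L), by
Proposition~\ref{prop:chain}.

Just before that step, $q$ was the leftmost $\lambda$-point of $D_p$. Indeed, a
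$\lambda$-point of $D_p$ left of $q$ would lie in $\NW(q)$, because the chain
of $D_p$ is descending, and in $\SE(p)$, by Proposition~\ref{prop:chain}. It
would thus be a $\lambda$-point of the box $D$ between $p$ and $q$, which is
impossible.

Hence the points of $R$ that are still free were all candidates in that step.
They are below $p$, which was one of the $t$ lowest candidates, so there are
fewer than $t$ of them.
\end{proof}

\begin{proposition}\label{prop:sparse}
At the end of the visit to $D$, a box $R\subseteq D$ with $|R|\le2t$ contains
at most four $\lambda$-points.
\end{proposition}

\begin{proof}
Suppose that $R$ contains at least five. By~\eqref{eq:nested},
Proposition~\ref{prop:chain} applies to any two of them. Among them, set aside
the point $p$ that was labeled first, the last one labeled by (L), and the last
one labeled by (B), whenever these exist. At least two points remain.

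We claim that $T_q\subseteq R\setminus\{p\}$ for every remaining point $q$. By
symmetry assume that $q$ was labeled by (L), so $T_q\subseteq\NW(p)$. Let $r$
be the last $\lambda$-point of $R$ labeled by (L). It is left of $q$, and it
was a free point of $D_q$ when $q$ was labeled, so it was a candidate in that
step. Since $q$ is the leftmost point of $T_q$, the point $r$ is left of all of
$T_q$. Since $T_q$ consists of the $t$ lowest candidates, $r$ is also above all
of $T_q$. Therefore $T_q\subseteq\SE(r)\cap\NW(p)\subseteq R\setminus\{p\}$.

Now take two remaining points $q$ and $q'$, labeled in this order. The sets
$T_q$ and $T_{q'}$ are disjoint. Indeed, if different rules were used, then one
set lies in $\NW(p)$ and the other in $\SE(p)$. If the same rule was used, say
(L), then all points of $T_{q'}$ are left of $q$, whereas no point of $T_q$ is.
Thus $|R|\ge2t+1$, a contradiction.
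\end{proof}

To finish the proof, it suffices to consider a corner $R$ of a cell $D$ with
$|R|=2t=32(k-1)$. Let $\delta$ be its direction, and suppose that a color $c$
does not occur in $R$. Then no point of $R$ ever gets a label of color $c$.
Count the points of $R$ at the end of the visit to $D$. At most $t-1$ are free,
by Proposition~\ref{prop:hit} for the label $(c,\delta)$. Each of the $4(k-1)$
labels of the other colors occurs at most four times, by
Proposition~\ref{prop:sparse}. Hence
\[
2t=|R|\le(t-1)+16(k-1)=2t-1,
\]
a contradiction.\qed

\subsection{Squares are unions of six corners}

It remains to prove Lemma~\ref{lem:six}. Scale and translate so that
$\cS\subset[0,1)^2$. For $s\in\{1,\frac12,\frac14,\dots\}$, an
\emph{$s$-interval} is an interval $[is,(i+1)s)$ with $i\in\mathbb Z$, and an
\emph{$s$-cell} is a nonempty set $\cS\cap(K\times K')$, where $K$ and $K'$ are
$s$-intervals. The $s$-cells, over all $s$, form a hierarchy: they are the
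cells of the quadtree of $\cS$.

Let $Q'=I\times J$ be a square, and take the largest
$s\in\{1,\frac12,\frac14,\dots\}$ such that both $I$ and $J$ contain an integer
multiple of $s$. Such a multiple is not interior to any $s$-interval $K$, so
each of $I$ and $J$ meets $K$ in an initial or a final part of $K$ (possibly
empty). Consequently $Q'$ meets every $s$-cell in a corner of that cell.

If $s=1$, then there is only one $s$-cell. Otherwise one of the two intervals,
say $I$, contains no multiple of $2s$. Then $I$ meets at most two $s$-intervals
and has length at most $2s$. Since $J$ has the same length, it meets at most
three $s$-intervals. So $Q'$ meets at most six $s$-cells.

Finally, for rational input the smallest distance between two points is at
least $2^{-b}$, where $b$ is polynomial in the input size. Thus after
polynomially many halvings all cells are singletons, and the hierarchy is found
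in polynomial time.\footnote{For real input and unit-cost arithmetic, the time
can also be made polynomial in $|\cS|$ alone. Once we specify which
$x$-coordinates lie in $I$, the possible lengths of $I$ form an interval whose
ends are differences of coordinates or $\infty$, and similarly for $J$. So the
sets cut off by squares depend only on how the differences of coordinates
compare. These comparisons form a system of $O(|\cS|^4)$ linear equations and
inequalities with bounded integer coefficients. We may therefore first replace
$\cS$ by a rational solution of this system, found by linear programming.}\qed

\section{Discussion}
\label{sec:discussion}

Since $m_k\ge k$, Theorem~\ref{thm:kcol} is optimal up to a constant factor,
which we have not tried to minimize.

The equality of the sides of $Q'$ was used only to count the $s$-intervals that
meet $J$. For an axis-parallel rectangle whose side lengths have ratio at most
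$\alpha\ge1$, the same argument gives at most $2(\lceil2\alpha\rceil+1)$
corners. Hence a single coloring serves all $\alpha$ at once, with a threshold
of $O(\alpha k)$ points.

Proposition~\ref{prop:sparse} relies on the corners of all four directions
being boxes with respect to the same two orders. This is special to
parallelograms, so the proof as it stands does not answer the following
question of Ackerman, Keszegh and Vizer.

\begin{problem}[\cite{AKV}]
Does $m_2$ exist for the family of homothets of every convex polygon?
\end{problem}

\end{document}
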